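\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[subsection]
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{TheoremIntro}{Theorem}

\newcommand\FF{\mathbb{F}}
\newcommand\KK{\mathbb{K}}
\newcommand\LL{\mathbb{L}}
\newcommand\DD{\mathbb{D}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cH{\mathcal{H}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\LAG{\operatorname{LAG}}
\newcommand\LD{\operatorname{LD}}
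\newcommand\End{\operatorname{End}}
\newcommand\Nrd{\operatorname{Nrd}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\CoNr{\operatorname{CoNr}}
\newcommand\ev{\operatorname{ev}}
\newcommand\beps{\bar\varepsilon}
\newcommand\wsrk{w_{\mathrm{srk}}}
\newcommand\rhoalgo{\rho_{\mathrm{algo}}}

\title{Decoding linearized Algebraic Geometry codes\\without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Berardini, Caruso and Drain that a linearized Algebraic Geometry code of designed distance $d^*$, on a division algebra of genus $g$, can be decoded in polynomial time up to $\lfloor (d^*-g-1)/2\rfloor$ sum-rank errors. The proof needs only Riemann's inequality and a determinant. It allows ramified evaluation places and requires no auxiliary non-split place. We also give short proofs, without adeles, of their duality theorem and of their Riemann--Roch theorem for extended divisors.
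\end{abstract}

\tableofcontents

\section*{Introduction}

Linearized Algebraic Geometry (AG) codes, due to Berardini and Caruso \cite{BC}, are a common generalization of AG codes and linearized Reed--Solomon codes. Explicit and asymptotically good families can be found in \cite{BBGM}. Their duals and their decoding were studied by Berardini, Caruso and Drain in \cite{BCD}. The purpose of this paper is to obtain the results of \cite{BCD} by simpler means.

Here is a summary of the construction; full definitions are in Section~\ref{sec:RR}. One starts from a function field $\KK$ over a field $\FF$, a cyclic extension $\LL/\KK$ of degree $r$ with group $\langle\theta\rangle$, and a division algebra
$$\DD:=\LL[T;\theta]/(T^r-x),\qquad x\in\KK^\times.$$
This algebra has a genus $g\in\mathbb Q$, and each of its divisors $A$ has a Riemann--Roch space $\Lambda(A)\subset\DD$. Evaluation at a sum $D=P_1+\cdots+P_s$ of suitable rational places maps $\Lambda(A)$ to $(\FF^{r\times r})^s$. The image is the code $\LAG_\DD(A,D)$, whose designed sum-rank distance is $d^*(A):=sr-\deg A$. Our main result is the following.

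\begin{TheoremIntro}[Theorem~\ref{thm:dec}]\label{intro:dec}
Let $A$ be a divisor away from $D$, and let $\rho\geq0$ be an integer such that $2\rho+\lfloor g\rfloor<d^*(A)$. Then every error of sum-rank weight at most $\rho$ for the code $\LAG_\DD(A,D)$ can be corrected by solving two linear systems, in $O(s^3r^6)$ operations in $\FF$. In particular, this holds for all errors of weight at most
$$\rhoalgo:=\left\lfloor\frac{d^*(A)-g-1}{2}\right\rfloor.$$
\end{TheoremIntro}

As in \cite{BCD}, the Riemann--Roch spaces attached to the code are computed beforehand (see Remark~\ref{rem:pre}). Theorem~1 of \cite{BCD} gives the radius $\rhoalgo$ under three further hypotheses: the $P_i$ are unramified, $\deg A>2g-2$, and some rational place outside $D$ is non-split. Its proof goes through adeles and differentials on $\DD$, Serre duality, a Riemann--Roch theorem for extended divisors, and the description of the dual code. We use none of these.

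Instead, we follow the scheme of Welch and Berlekamp \cite{WB}, which also underlies Pellikaan's error-correcting pairs \cite{Pel}: given a received word $m$, look for a locator $\ell$ such that $m\ell$ lies in a larger evaluation code. This scheme is well known in the rank metric \cite{Loi,MP} and for linearized Reed--Solomon codes \cite{MK}. It was recently applied to sum-rank codes from Drinfeld modules by Giannoni, Micheli and Papikian \cite{GMP}.

There is one obstacle to applying it on $\DD$. The inclusion $\Lambda(A)\Lambda(B)\subset\Lambda(A+B)$ is available for $\theta$-invariant divisors $B$, and these need not exist in every degree. We get around this by letting the locator have a pole of order $n$ at the evaluation place $P_1$, \emph{in one column of its matrix only}. Such a condition is preserved by left multiplication, and it behaves like a divisor of degree exactly $n$. It is a matrix divisor in the sense of Weil \cite{Wei}, and its use for locators is the new ingredient here. The two estimates that we combine with it, on dimensions and on reduced norms, come from \cite{BC} and are reproved below.

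Although decoding no longer depends on them, the other two theorems of \cite{BCD} also have short proofs. Let $\DD^\star:=\LL[T;\theta]/(T^r-x^{-1})$, and let $A^\star:=K+\CoNr(D)-A$, where $K$ is the canonical divisor fixed in Subsection~\ref{ssec:dual}. We write $\LD$ for linearized Differential codes.

\begin{TheoremIntro}[Theorem~\ref{thm:dual}]\label{intro:dual}
If the $P_i$ are unramified, then for every divisor $A$ away from $D$,
$$\LAG_\DD(A,D)^\perp=\LD_{\DD^\star}(A,D)=\LAG_{\DD^\star}(A^\star,D).$$
\end{TheoremIntro}

An extended divisor $(A,W)$ further requires the evaluations to vanish on a subspace $W=\bigoplus_iW_i$. Let $\lambda$ and $\lambda^\star$ denote the dimensions of Riemann--Roch spaces in $\DD$ and $\DD^\star$.

\begin{TheoremIntro}[Theorem~\ref{thm:ext}]\label{intro:ext}
If the $P_i$ are unramified, then for every extended divisor $(A,W)$,
$$\lambda(A,W)=r\deg(A,W)+r(1-g)+\lambda^\star(A^\star,W^\perp),$$
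and $\lambda(A,W)=0$ whenever $\deg(A,W)<0$.
\end{TheoremIntro}

In \cite{BCD}, Theorem~\ref{intro:dual} is deduced from Theorem~\ref{intro:ext}. We go the other way. Duality is checked on each power of $T$ by the classical residue theorem, and Theorem~\ref{intro:ext} is then linear algebra. For earlier results in these directions, see Caruso and Durand \cite{CD} on the duals of linearized Reed--Solomon codes, and Mattson \cite{Mat} on the Riemann--Roch theorems of Witt and Weil.

\paragraph{Organisation of the paper.}
Section~\ref{sec:RR} constructs the locator spaces. Theorem~\ref{intro:dec} is proved in Subsection~\ref{ssec:dec}. The rest of Section~\ref{sec:codes}, which that proof does not use, contains Theorems~\ref{intro:dual} and~\ref{intro:ext} and a comparison with the decoder of \cite{BCD}.

\section{Riemann--Roch spaces on division algebras}\label{sec:RR}

Throughout, $\FF$ is any field, $\KK$ is a function field in one variable with constant field $\FF$, and $\LL/\KK$ is cyclic of degree $r$ with generator $\theta$. We fix $x\in\KK^\times$ and consider the cyclic algebra
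$$\DD=\bigoplus_{j=0}^{r-1}\LL T^j,\qquad Ta=\theta(a)T\quad(a\in\LL),\qquad T^r=x,$$
which we assume to be a division algebra. All dimensions and degrees are taken over $\FF$. The normalized valuations at places $P$ of $\KK$ and $Q$ of $\LL$ are $v_P$ and $w_Q$. For a divisor $B=\sum_QB_QQ$ of $\LL$ with rational coefficients, we put
$$L(B):=\{a\in\LL\mid w_Q(a)+B_Q\geq0\text{ for all }Q\}=L(\lfloor B\rfloor).$$

We use two textbook results. The first is the Riemann--Roch theorem on $\LL$ \cite[Section~1.5]{Sti}. With our convention on degrees, it says that, for a canonical divisor $K_\LL$ and an integral divisor $B$,
$$\dim L(B)=\deg B-\tfrac12\deg K_\LL+\dim L(K_\LL-B).$$
The second is the existence of the reduced norm \cite[Section~9]{Rei}. If $\mathbb E/\KK$ is a field extension and $\varphi:\DD\to\mathbb E^{r\times r}$ is a morphism of $\KK$-algebras, then $\Nrd(h):=\det\varphi(h)$ lies in $\KK$ and does not depend on $(\mathbb E,\varphi)$. It is nonzero for $h\neq0$, since $h$ is then invertible.

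\subsection{Divisors and Riemann's inequality}

Set $\Gamma:=\frac1r\sum_Qw_Q(x)Q$. This divisor is $\theta$-invariant and has degree $0$. Let $b_Q$ be the denominator of $\Gamma_Q$ in lowest terms; it divides $r$.

\begin{Definition}[\cite{BC,BCD}]
A \emph{divisor} of $\DD$ is a finite sum $A=\sum_QA_QQ$ with $A_Q\in\frac1{b_Q}\ZZ$. Its \emph{Riemann--Roch space} is
$$\Lambda(A):=\bigoplus_{j=0}^{r-1}L(A+j\Gamma)\,T^j,\qquad\text{of dimension }\lambda(A).$$
We set $\Delta:=\sum_Q(1-\frac1{b_Q})Q$ and $K:=K_\LL+\Delta$. The \emph{genus} $g$ of $\DD$ is given by $2g-2=\deg K$.
\end{Definition}

The next two lemmas are essentially in \cite{BC} and \cite[Theorem~1.1.10 and Lemma~2.2.6]{BCD}.

\begin{Lemma}\label{lem:dim}
For every divisor $A$ of $\DD$,
$$\lambda(A)=r(\deg A+1-g)+\sum_{j=0}^{r-1}\dim L\big(K_\LL-\lfloor A+j\Gamma\rfloor\big)\ \geq\ r(\deg A+1-g).$$
\end{Lemma}

\begin{proof}
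As $j$ runs from $0$ to $r-1$, the fractional part of $A_Q+j\Gamma_Q$ takes the values $0,\frac1{b_Q},\ldots,\frac{b_Q-1}{b_Q}$ equally often, so its mean is $\frac12\Delta_Q$. As $\deg\Gamma=0$, the mean of $\deg\lfloor A+j\Gamma\rfloor$ is $\deg A-\frac12\deg\Delta$. Now add up the Riemann--Roch formulas for the $r$ divisors $\lfloor A+j\Gamma\rfloor$.
\end{proof}

\begin{Lemma}\label{lem:mult}
Let $A$ and $B$ be divisors of $\DD$.
\begin{enumerate}
\item[(i)] If $\theta B=B$, then $\Lambda(A)\Lambda(B)\subset\Lambda(A+B)$.
\item[(ii)] If $h\in\Lambda(B)$, then $\Nrd(h)\in L(B+\theta B+\cdots+\theta^{r-1}B)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $T^r=x$ has divisor $r\Gamma$, the space $L(B+j\Gamma)T^j$ depends only on $j$ modulo $r$. The rule $T^k\cdot bT^j=\theta^k(b)T^{j+k}$ therefore gives
$$T^k\Lambda(B)\subset\Lambda(\theta^kB-k\Gamma).$$
Multiplying on the left by $L(A+k\Gamma)$ proves (i).

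For (ii), write $T^kh=\sum_jM_{kj}T^j$ with $M_{kj}\in\LL$ and $0\leq k,j<r$. The map $h\mapsto(M_{kj})$ is a morphism of $\KK$-algebras, so $\Nrd(h)=\det(M_{kj})$. By the above inclusion, $M_{kj}\in L(\theta^kB+(j-k)\Gamma)$. In each term of the determinant, the multiples of $\Gamma$ cancel.
\end{proof}

\subsection{Evaluation with poles in one column}

Let $P_1,\ldots,P_s$ ($s\geq1$) be distinct rational places of $\KK$, with sum $D$, and let $t\in\KK$ be a uniformizer at all of them. The completion $\KK_{P_i}$ is then $\FF(\!(t)\!)$. The divisor $E_i:=\CoNr(P_i)=\sum_{Q|P_i}w_Q(t)Q$ is $\theta$-invariant of degree $r$. A divisor is \emph{away from $D$} if its support contains no place above any $P_i$.

Let $\LL_{P_i}:=\KK_{P_i}\otimes_\KK\LL=\prod_{Q|P_i}\LL_Q$. The codes are defined under hypothesis (H2) of \cite{BC}: for each $i$, we are given $u_i\in\LL_{P_i}$, of norm $x$ over $\KK_{P_i}$, such that $w_Q(u_i)=\Gamma_Q$ for all $Q|P_i$. Then $(u_i\theta)^r=x$, so $T\mapsto u_i\theta$ defines a morphism of $\KK$-algebras
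\begin{equation}\label{eq:eps}
\varepsilon_i:\DD\to\End_{\KK_{P_i}}(\LL_{P_i}),\qquad aT^j\mapsto a\,u_{i,j}\,\theta^j,\qquad u_{i,j}:=u_i\,\theta(u_i)\cdots\theta^{j-1}(u_i).
\end{equation}
Let $\cO_i\subset\LL_{P_i}$ be the product of the valuation rings of the $\LL_Q$, and let $V_i:=\cO_i/t\cO_i$. We fix a basis of $\cO_i$ over $\FF[[t]]$. It turns $\varepsilon_i(h)$ into an $r\times r$ matrix over $\FF(\!(t)\!)$, and it identifies the algebra
$$\cH:=\prod_{i=1}^s\End_\FF(V_i)$$
with $(\FF^{r\times r})^s$. The \emph{sum-rank weight} of $\varphi\in\cH$ is $\wsrk(\varphi):=\sum_i\operatorname{rank}\varphi_i$.

Let $A$ be away from $D$ and let $f\in\Lambda(A)$. Since $w_Q(u_{i,j})=j\Gamma_Q$ for $Q|P_i$, Equation~\eqref{eq:eps} shows that $\varepsilon_i(f)$ preserves $\cO_i$. Its matrix is thus \emph{integral}, meaning that its entries lie in $\FF[[t]]$. We write $\beps_i(f)$ for its reduction modulo $t$, and $\beps_D(f):=(\beps_1(f),\ldots,\beps_s(f))\in\cH$.

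For the same reason, if $n\geq0$ and $h\in\Lambda(A+nE_1)$, then $t^n\varepsilon_1(h)$ and $\varepsilon_2(h),\ldots,\varepsilon_s(h)$ are integral. We keep those $h$ for which the poles of $\varepsilon_1(h)$ are confined to the first column.

\begin{Definition}
Let $A$ be away from $D$, let $n\geq0$ be an integer, and let $\tau:=\operatorname{diag}(t^n,1,\ldots,1)$. We set
$$\Lambda_n(A):=\{h\in\Lambda(A+nE_1)\mid\varepsilon_1(h)\,\tau\text{ is integral}\},$$
and we define $\ev_n:\Lambda_n(A)\to\cH$ by
$$\ev_n(h):=\big(\varepsilon_1(h)\,\tau,\ \varepsilon_2(h),\ \ldots,\ \varepsilon_s(h)\big)\bmod t.$$
\end{Definition}

For $n=0$, we recover $\Lambda(A)$ and $\beps_D$.

\begin{Proposition}\label{prop:key}
Let $A$ be away from $D$ and let $n\geq0$.
\begin{enumerate}
\item[(i)] We have $\dim\Lambda_n(0)\geq r(n+1-g)$.
\item[(ii)] If $f\in\Lambda(A)$ and $h\in\Lambda_n(0)$, then $fh\in\Lambda_n(A)$ and $\ev_n(fh)=\beps_D(f)\ev_n(h)$.
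\item[(iii)] If $h\in\Lambda_n(A)$ is nonzero, then $\wsrk(\ev_n(h))\geq sr-\deg A-n$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) Inside $\Lambda(nE_1)$, the space $\Lambda_n(0)$ is defined by the vanishing of $n$ polar coefficients in each of $r(r-1)$ matrix entries. By Lemma~\ref{lem:dim}, its dimension is at least
$$r(nr+1-g)-nr(r-1)=r(n+1-g).$$

(ii) Lemma~\ref{lem:mult}(i) gives $fh\in\Lambda(A+nE_1)$. The rest holds because each $\varepsilon_i$ is multiplicative and each $\varepsilon_i(f)$ is integral.

(iii) The function $N:=\Nrd(h)\in\KK^\times$ has a divisor of degree $0$ on $\LL$. The places above $P_i$ contribute $r\,v_{P_i}(N)$ to this degree. By Lemma~\ref{lem:mult}(ii), the places above none of the $P_i$ contribute at least $-r\deg A$ in total. Hence $\sum_iv_{P_i}(N)\leq\deg A$.

If an integral matrix has rank $k$ modulo $t$, then column operations over $\FF$ make $r-k$ of its columns divisible by $t$, so $t^{r-k}$ divides its determinant. We apply this to $\varepsilon_1(h)\tau,\varepsilon_2(h),\ldots,\varepsilon_s(h)$, whose determinants are $t^nN,N,\ldots,N$, and obtain
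\[
sr-\wsrk(\ev_n(h))\leq n+\sum_{i=1}^sv_{P_i}(N)\leq n+\deg A.\qedhere
\]
\end{proof}

\begin{Corollary}\label{cor:genus}
The genus $g$ is nonnegative.
\end{Corollary}

\begin{proof}
By (iii) with $n=0$, the matrix $\beps_1(f)$ is invertible for every nonzero $f\in\Lambda(0)$. Taking its first column embeds $\Lambda(0)$ in $\FF^r$, so $r\geq\lambda(0)\geq r(1-g)$.
\end{proof}

\section{Application to decoding and duality}\label{sec:codes}

From now on, $A$ is a divisor of $\DD$ away from $D$. The associated \emph{linearized AG code} is
$$\cC=\LAG_\DD(A,D):=\beps_D(\Lambda(A))\subset\cH.$$
By Proposition~\ref{prop:key}(iii), its nonzero words have weight at least $d^*(A)=sr-\deg A$.

\subsection{Decoding}\label{ssec:dec}

If $\deg A<0$, then $\cC=0$ and there is nothing to decode, so we assume $\deg A\geq0$ in this subsection. Let $\rho\geq0$ be an integer with $2\rho+\lfloor g\rfloor<d^*(A)$. We set $n:=\rho+\lfloor g\rfloor$, which is nonnegative by Corollary~\ref{cor:genus} and satisfies
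\begin{equation}\label{eq:n}
n+1-g>\rho\qquad\text{and}\qquad sr-n\geq sr-\deg A-n>\rho.
\end{equation}
Algorithm~\ref{algo} uses the two subspaces $\cB:=\ev_n(\Lambda_n(0))$ and $\cN:=\ev_n(\Lambda_n(A))$ of $\cH$.

\begin{algorithm}[ht]
\caption{Welch--Berlekamp decoding of $\LAG_\DD(A,D)$}\label{algo}
\begin{algorithmic}[1]
\Require A word $m=c+e$ with $c\in\cC$ and $\wsrk(e)\leq\rho$.
\Ensure The codeword $c$ and the error $e$.
\State Find a nonzero $\ell\in\cB$ such that $m\ell\in\cN$.
\State Find $c'\in\cC$ such that $c'\ell=m\ell$.
\State Return $c'$ and $m-c'$.
\end{algorithmic}
\end{algorithm}

\begin{Theorem}\label{thm:dec}
Algorithm~\ref{algo} is correct. Given bases of $\cB$, $\cC$ and $\cN$, it takes $O(s^3r^6)$ operations in $\FF$. The choice $\rho=\rhoalgo$ is allowed whenever $\rhoalgo\geq0$.
\end{Theorem}

\begin{proof}
By Proposition~\ref{prop:key} and the inequalities~\eqref{eq:n}, the map $\ev_n$ is injective on $\Lambda_n(0)$ and on $\Lambda_n(A)$, and we have
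$$\dim\cB>r\rho,\qquad\cC\cB\subset\cN,\qquad\wsrk(y)>\rho\ \text{ for all nonzero }y\in\cN.$$

Let $\ell\in\cB$. Since $c\ell\in\cN$ and $\wsrk(e\ell)\leq\wsrk(e)\leq\rho$, we get
$$m\ell\in\cN\iff e\ell\in\cN\iff e\ell=0.$$
Left multiplication by $e$ on $\cH$ has rank $r\,\wsrk(e)\leq r\rho<\dim\cB$. Hence Step~1 has a solution, and every solution satisfies $e\ell=0$.

It follows that $c$ solves Step~2. Let $c'$ be any solution, and write $c-c'=\beps_D(f)$ and $\ell=\ev_n(h)$, with $f\in\Lambda(A)$ and $0\neq h\in\Lambda_n(0)$. Then $\ev_n(fh)=(c-c')\ell=0$, so $fh=0$. As $\DD$ is a division algebra, $f=0$ and $c'=c$.

Each step is a linear system with $sr^2$ equations and at most $2sr^2$ unknowns, which can be written down and solved in $O(s^3r^6)$ operations. Finally, $2\rhoalgo+\lfloor g\rfloor\leq d^*(A)-1$.
\end{proof}

This completes the proof of Theorem~\ref{intro:dec}.

\begin{Remark}\label{rem:pre}
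The spaces $\cB$ and $\cN$ do not depend on $m$. They are obtained by Gaussian elimination from bases of $\Lambda(nE_1)$ and $\Lambda(A+nE_1)$, that is, of $2r$ classical Riemann--Roch spaces, with their images under the $\varepsilon_i$ expanded up to the constant term. Since $n<sr$, both spaces have dimension at most $sr^2+nr(r-1)\leq sr^3$. This elimination is therefore polynomial in $s$ and $r$ as well.
\end{Remark}

\subsection{Duality}\label{ssec:dual}

In the rest of the paper we assume, as in \cite{BCD}, that the $P_i$ are unramified in $\LL$. The algebra $V_i$ is then \'etale, so the form $(v,v')\mapsto\Tr_{V_i/\FF}(vv')$ is nondegenerate. Writing $\psi_i^\star$ for the adjoint of $\psi_i$ with respect to this form, we equip $\cH$ with the nondegenerate pairing
$$\langle\varphi,\psi\rangle:=\sum_{i=1}^s\Tr(\varphi_i\psi_i^\star).$$

Let $E:=\CoNr(D)=E_1+\cdots+E_s$, and take for $K_\LL$ the divisor of the differential $dt/t$ on $\LL$. At a place $Q|P_i$, this differential has a simple pole, and $b_Q=1$ because $\Gamma_Q=w_Q(u_i)$ is an integer. Hence $A^\star:=K+E-A$ is away from $D$. The classical residue theorem (see \cite{Che} for arbitrary constant fields), applied to $y\,dt/t$, reads
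\begin{equation}\label{eq:res}
\sum_{i=1}^s\Tr_{V_i/\FF}(y\bmod t)=0\qquad\text{for all }y\in L(K_\LL+E).
\end{equation}

Replacing $(x,u_i)$ by $(x^{-1},u_i^{-1})$ gives the \emph{adjoint algebra} $\DD^\star\simeq\DD^{\mathrm{op}}$ and its evaluation maps, which we still denote by $\beps_i$ and $\beps_D$. This changes $\Gamma$ into $-\Gamma$ and leaves $\Delta$, $K$ and $g$ unchanged. We write $\Lambda^\star$ and $\lambda^\star$ for the Riemann--Roch spaces of $\DD^\star$ and their dimensions.

For an integer $b\geq1$ and $a\in\frac1b\ZZ$, we have $\lfloor1-\frac1b-a\rfloor=-\lfloor a\rfloor$. Hence, for every divisor $B$ of $\DD$,
\begin{equation}\label{eq:floor}
\lfloor K-B-j\Gamma\rfloor=K_\LL-\lfloor B+j\Gamma\rfloor.
\end{equation}
As in \cite[Theorem~1.1.10]{BCD}, this turns Lemma~\ref{lem:dim} into
\begin{equation}\label{eq:RR}
\lambda(B)-\lambda^\star(K-B)=r(\deg B+1-g).
\end{equation}

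The \emph{linearized Differential code} $\LD_{\DD^\star}(A,D)$ of \cite{BCD} consists of the tuples of residues of the forms $h\,dt/t$, with $h=\sum_jh_jT^j\in\DD^\star$, whose divisor $(h)+K$ is at least $A-E$. Here $(h)_Q:=\min_j(w_Q(h_j)-j\Gamma_Q)$, and the residue at $P_i$ is defined to be $\beps_i(h)$.

\begin{Theorem}\label{thm:dual}
We have $\LAG_\DD(A,D)^\perp=\LD_{\DD^\star}(A,D)=\LAG_{\DD^\star}(A^\star,D)$.
\end{Theorem}

\begin{proof}
The condition $(h)+K\geq A-E$ means that $h\in\Lambda^\star(A^\star)$, which gives the second equality. Call this code $\cC'$.

Over an algebraic closure of $\FF$, the algebra $V_i$ has a basis of $r$ orthogonal idempotents, permuted cyclically by $\theta$. In this basis, multiplications are diagonal and $\theta^\star=\theta^{-1}$. So, for $\alpha,\beta\in V_i$ and $0\leq j,k<r$,
\begin{equation}\label{eq:orth}
\Tr\big(\alpha\theta^j(\beta\theta^k)^\star\big)=\Tr(\alpha\beta\theta^{j-k})=
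\begin{cases}\Tr_{V_i/\FF}(\alpha\beta)&\text{if }j=k,\\0&\text{otherwise.}\end{cases}
\end{equation}
Take monomials $aT^j\in\Lambda(A)$ and $bT^k\in\Lambda^\star(A^\star)$. Their evaluations at $P_i$ are $au_{i,j}\theta^j$ and $bu_{i,k}^{-1}\theta^k$ modulo $t$. The pairing of the two codewords is thus $0$ if $j\neq k$, and $\sum_i\Tr_{V_i/\FF}(ab\bmod t)$ if $j=k$. In the latter case $ab\in L(K_\LL+E)$ by \eqref{eq:floor}, so the sum vanishes by \eqref{eq:res}. Hence $\cC'\subset\cC^\perp$.

Equation~\eqref{eq:orth} also shows that $\sum_j\alpha_j\theta^j=0$ forces all $\alpha_j=0$. The kernels of $\beps_D$ on $\Lambda(A)$ and on $\Lambda^\star(A^\star)$ are therefore $\Lambda(A-E)$ and $\Lambda^\star(K-A)$. Using \eqref{eq:RR} for $B=A$ and for $B=A-E$, we conclude that
\[
\dim\cC+\dim\cC'=\lambda(A)-\lambda(A-E)+\lambda^\star(A^\star)-\lambda^\star(K-A)=r\deg E=\dim\cH.\qedhere
\]
\end{proof}

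\subsection{Extended divisors}

An \emph{extended divisor} is a pair $(A,W)$, where $A$ is away from $D$ and $W=\bigoplus_iW_i$ for subspaces $W_i\subset V_i$. Its degree is $\deg A-\dim W$. We put $W^\perp:=\bigoplus_iW_i^\perp$ and
$$U_W:=\{\varphi\in\cH\mid\varphi_i(W_i)=0\text{ for all }i\}.$$
Then $\lambda(A,W)$ is the dimension of $\{f\in\Lambda(A)\mid\beps_D(f)\in U_W\}$, and $\lambda^\star(A,W)$ is defined likewise in $\DD^\star$.

\begin{Theorem}\label{thm:ext}
Every extended divisor satisfies
$$\lambda(A,W)=r\deg(A,W)+r(1-g)+\lambda^\star(A^\star,W^\perp),$$
and $\lambda(A,W)=0$ whenever $\deg(A,W)<0$.
\end{Theorem}

\begin{proof}
If $\psi\in U_{W^\perp}$, then $\psi_i^\star$ has its image in $W_i$, so $\psi$ is orthogonal to $U_W$. As $\dim U_W=sr^2-r\dim W$, comparing dimensions gives $U_W^\perp=U_{W^\perp}$. By Theorem~\ref{thm:dual} and the kernels found in its proof,
\begin{align*}
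\lambda(A,W)&=\lambda(A)-\dim\cC+\dim(\cC\cap U_W),\\
\lambda^\star(A^\star,W^\perp)&=\lambda^\star(K-A)+\dim(\cC^\perp\cap U_W^\perp)=\lambda^\star(K-A)+sr^2-\dim(\cC+U_W).
\end{align*}
The difference is $\lambda(A)-\lambda^\star(K-A)-r\dim W$, and \eqref{eq:RR} gives the formula.

If $f\in\Lambda(A)$ is nonzero and $\beps_D(f)\in U_W$, then $sr-\deg A\leq\wsrk(\beps_D(f))\leq sr-\dim W$ by Proposition~\ref{prop:key}(iii). Hence $\deg(A,W)\geq0$.
\end{proof}

\subsection{Comparison with syndrome decoding}

The decoder of \cite{BCD} begins by choosing a divisor $A_1$ away from $D$ such that $G:=A+A_1$ is $\theta$-invariant, $\deg G<sr-\rho$, and the locator space $\Lambda^\star(A_1)$ has dimension greater than $r\rho$. It then picks a nonzero $f\in\Lambda^\star(A_1)$ with $\langle m,\beps_D(fh)\rangle=0$ for all $h\in\Lambda^\star(G^\star)$. Setting $\ell:=\beps_D(f)^\star$, it returns a word $e'$ with $\ell e'=0$ and with the same syndrome as $m$.

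\begin{Remark}
Whenever $A_1$ exists, our results also prove this decoder correct. The divisor $G^\star$ is $\theta$-invariant, so $fh\in\Lambda^\star(A^\star)$ and
$$\langle m,\beps_D(fh)\rangle=\langle e,\beps_D(fh)\rangle=\langle\ell e,\beps_D(h)\rangle.$$
By Theorem~\ref{thm:dual}, the condition on $f$ says that $\ell e\in\LAG_\DD(G,D)$. Since $d^*(G)>\rho$, this means $\ell e=0$, which amounts to at most $r\rho$ linear equations. Hence $f$ exists. Finally, $e-e'$ is a codeword killed by $\ell$. By Proposition~\ref{prop:key}(iii) for $\DD^\star$, its weight is at most $sr-\wsrk(\ell)\leq\deg A_1<d^*(A)$, so $e'=e$.
\end{Remark}

\begin{Remark}
The existence of $A_1$ is asserted in \cite[Lemma~2.2.8]{BCD}, but a non-split rational place does not always guarantee it. Take
$$\KK=\FF_5(z),\qquad\LL=\KK\big(\sqrt{z^2+2}\big),\qquad x=z^2+z+1,$$
and evaluate at $z=1,2,3,4$. The place $z=0$ is inert. So is the zero of $x$, which shows that $\DD$ is a division algebra. We have $\deg K_\LL=-2$ and $\deg\Delta=2$, so $g=1$. The only ramified place of $\LL$ has degree $2$, and the only place with $b_Q=2$ has degree $4$. Thus every $\theta$-invariant divisor of $\DD$ has even degree.

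Let $Q_\infty$ be one of the two rational places at infinity, and let $A=2Q_\infty$. The hypotheses of \cite[Theorem~1]{BCD} hold, and $\rhoalgo=2$. The condition $\deg G<6$ forces $\deg A_1\leq2$. Adding a multiple of $Q_\infty$ to reach degree $2$ and applying Theorem~\ref{thm:ext} with $W=0$, we see that $\lambda(A_1)$ and $\lambda^\star(A_1)$ are at most $4=r\rhoalgo$. So no suitable $A_1$ exists. Algorithm~\ref{algo} does correct two errors in this code, because the spaces $\Lambda_n(0)$ exist for every $n\geq0$.
\end{Remark}

\end{document}
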